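\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}

\title{Positivity Determines Bayesian Integrals on Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian integrals on toric varieties are positive and satisfy contiguity relations. We prove that these two properties determine them up to a common factor. Truncating the relations gives linear programs whose upper and lower bounds converge exponentially, for every denominator with positive coefficients. We find the exact rate: either the bounds meet at a finite level, or the rate is read off from a complex solution of the likelihood equations. This gives certified marginal likelihoods and a convergent positivity bootstrap for Feynman integrals. For toric models, posterior expectations converge at a rate independent of the sample size.
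\end{abstract}

\section{Introduction}

The marginal likelihood of a discrete statistical model is often the integral of a rational function over the positive part of a toric variety. Borinsky, Sattelberger, Sturmfels and Telen \cite{BSST} estimate such integrals by tropical sampling. Their error bound grows exponentially with the sample size. They end by proposing to combine numerical integration with exact methods and with the critical points of the likelihood function. We show that the exact relations among the integrals, together with their positivity, already force their values. The complex critical points govern how quickly this happens.

Here is a small case. Two coins have odds $x$ and $2x$ of landing heads. The number of heads has distribution $(1,3x,2x^2)/g$, where $g=1+3x+2x^2$. Bayesian inference for $x$ leads to the integrals
\[
I(\nu,s)=\int_0^\infty \frac{x^\nu}{g^s}\,\frac{dx}{x},\qquad \nu,s\in\ZZ,\quad 0<\nu<2s .
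\]
The probabilities sum to one, and a total derivative integrates to zero. Hence
\begin{align*}
I(\nu,s)&=I(\nu,s+1)+3I(\nu+1,s+1)+2I(\nu+2,s+1),\\
\nu\, I(\nu,s)&=s\,\bigl(3I(\nu+1,s+1)+4I(\nu+2,s+1)\bigr).
\end{align*}
The mean $\mu=(3x+4x^2)/g$ increases from $0$ to $2$, so $3I(1,2)+8I(2,2)+6I(3,2)=2$. We treat $\kappa=I(1,1)$ as an unknown and solve these linear equations:
\begin{align*}
I(2,2)&=3\kappa-2,& I(3,3)&=13\kappa-9,& I(4,4)&=63\kappa-\tfrac{131}{3},\\
I(3,2)&=\tfrac12(3-4\kappa),& I(4,3)&=\tfrac14(25-36\kappa),& I(5,4)&=\tfrac12(61-88\kappa).
\end{align*}
All six numbers are positive. This confines $\kappa$ successively to the intervals
\[
\bigl[\tfrac23,\tfrac34\bigr],\qquad \bigl[\tfrac9{13},\tfrac{25}{36}\bigr],\qquad \bigl[\tfrac{131}{189},\tfrac{61}{88}\bigr],
\]
of lengths $1/12$, $1/468$ and $1/16632$. The true value is $\log 2$. The speed of convergence comes from a point that has no statistical meaning. The likelihood equation $\mu(z)=1$ has the solutions $\pm1/\sqrt2$, and at the negative one we find
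\begin{equation}\label{eq:introrate}
\frac{g(|z|)}{|g(z)|}=17+12\sqrt2=33.97\ldots .
\end{equation}
Asymptotically, each step divides the length of the best interval by this number.

Our main result, Theorem \ref{thm:main}, says that this happens for every Laurent polynomial $g$ with positive coefficients, in any number of variables and for all real exponents in the domain of convergence. The bounds either meet or converge at an exact exponential rate. That rate is a critical value of $g(|z|)/|g(z)|$ on a torus orbit. The coefficients need not be generic, and the Newton polytope need not be simple.

Bounding moments by linear relations and positivity is an established idea. It is used for Markov processes in \cite{HRS} and for volumes in \cite{Lasserre,TLH}. The rates proved for volumes in \cite{STL} are polynomial. In physics the idea is called the \emph{positivity bootstrap}. Zeng \cite{Zeng} applied it to Feynman integrals and observed exponential convergence; see also \cite{DHR,Brochet}. Exponential convergence was proved for certain integrals in one variable in \cite{BR,BG}. For Feynman integrals, Keren \cite{Keren} records as open whether such bootstraps converge and which relations they require. He shows that a natural choice of relations fails for the two-loop kite, and he restores convergence for that graph by extra inequalities. For positive coefficients we identify a set of relations that always suffices: it consists of $n+1$ equations per integral in $n$ variables, and it needs no boundary data.

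Section \ref{sec:lp} defines the linear programs. Section \ref{sec:coh} shows that, near the positive toric variety, every integrand with integral zero is an analytic divergence. Section \ref{sec:rate} derives the exact rate and relates finite convergence to the maximum likelihood (ML) degree. Section \ref{sec:ml} applies this to the marginal likelihoods of \cite{BSST} and to Feynman integrals. Section \ref{sec:large} proves that for toric models the convergence is uniform in the data.

\section{Contiguity Relations and Linear Programs}\label{sec:lp}

Fix a finite set $A\subset\ZZ^n$ whose differences generate $\ZZ^n$, and a Laurent polynomial $g=\sum_{a\in A}c_ax^a$ with all $c_a>0$. Its \emph{toric model} and its \emph{moment map} are
\[
p_a=\frac{c_ax^a}{g}\quad(a\in A),\qquad \mu=\sum_{a\in A}a\,p_a .
\]
Let $P$ be the convex hull of $A$. We write $\hat a=(a,1)$, and $\hat A$ for the matrix with these columns. They generate a semigroup $S$ and a cone $\cC\subset\RR^{n+1}$. The \emph{height} of a point $w=(\nu,s)\in\RR^{n}\times\RR$ is $s$. For $w$ in the interior $\cC^\circ$ we set
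\[
m_w=x^\nu g^{-s},\qquad I(w)=\int_{\RR^n_{>0}}m_w\,\Omega,\qquad \Omega=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}.
\]
These are the Euler--Mellin integrals of \cite{NP}. They converge because $m_w$ decays exponentially in the coordinates $\log x_j$. The operators $\theta_j=x_j\,\partial/\partial x_j$ satisfy $\theta_jm_w=(\nu_j-s\mu_j)m_w$, and $\sum_ap_a=1$. Therefore $\ell=I$ solves the \emph{contiguity relations}
\begin{equation}\label{eq:cont}
w\,\ell(w)=s\sum_{a\in A}c_a\,\hat a\,\ell(w+\hat a).
\end{equation}
This is an equation between vectors in $\RR^{n+1}$. For $J(w)=\Gamma(s)\ell(w)$ it becomes
\begin{equation}\label{eq:gkz}
w\,J(w)=\sum_{a\in A}c_a\,\hat a\,J(w+\hat a),
\end{equation}
a form familiar from the hypergeometric systems of Borisov and Horja \cite{BH}.

Fix any $\beta\in\RR^{n+1}$. The convergent integrals in its family are indexed by
\[
M=(\beta+\ZZ^{n+1})\cap\cC^\circ .
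\]
Let $w_1,\ldots,w_b$ be the points of $M$ of height at most $|A|$. Every $w\in M$ equals $\sum_a\lambda_a\hat a$ with all $\lambda_a>0$. Subtracting $\sum_a(\lceil\lambda_a\rceil-1)\hat a$ shows that $M=\bigcup_i(w_i+S)$. We abbreviate $m_i=m_{w_i}$ and $E=m_1+\cdots+m_b$. Let $V$ be the real span of the functions $m_w$ for $w\in M$, and let $V_d$ be the span of those of height at most $d$. We regard $I$ as a linear functional on $V$.

The \emph{feasible cone} $\cF_d$ consists of all nonnegative functions $\ell$ on the points of $M$ of height at most $d$ that satisfy \eqref{eq:cont} at all heights $s\le d-1$. Each such $\ell$ defines a linear functional on $V_d$ with $\ell(m_w)=\ell(w)$. Indeed, the $m_w$ with $d-1<s\le d$ form a basis of $V_d$, and the last coordinate of \eqref{eq:cont} ensures consistency at lower heights. The other coordinates say that $\ell$ vanishes on $\theta_jV_{d-1}$.

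Given $F,G\in V$ with $I(G)>0$, we wish to find $\kappa=I(F)/I(G)$. For $F,G\in V_d$ put
\begin{equation}\label{eq:lp}
\kappa_d^-=\inf\{\ell(F):\ell\in\cF_d,\ \ell(G)=1\},\qquad
\kappa_d^+=\sup\{\ell(F):\ell\in\cF_d,\ \ell(G)=1\}.
\end{equation}
These are linear programs in $O(d^{n+1})$ variables. The functional $I/I(G)$ is feasible, so $\kappa_d^-\le\kappa\le\kappa_d^+$. The \emph{gap} $\delta_d=\kappa_d^+-\kappa_d^-$ is nonincreasing in $d$.

\begin{example}[Toric Hessian]\label{ex:hess}
For $\beta=0$ there is always a $G$ whose integral is known. By the Cauchy--Binet formula, the Jacobian of the moment map is
\[
G=\det(\theta_j\mu_k)=\sum_{B\subseteq A,\ |B|=n+1}\det(\hat B)^2\prod_{a\in B}p_a .
\]
Each nonzero term has its exponent in $\cC^\circ$, so $G\in V$. Since $\mu$ is a diffeomorphism from $\RR^n_{>0}$ onto the interior of $P$, we have $I(G)={\rm vol}(P)$; compare \cite[Section 5]{BSST}. Thus \eqref{eq:lp} bounds $I(F)$ itself.

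This covers every integral of $(f/g)\,\Omega$ in which the Newton polytope of $f$ lies in the interior of that of $g$. If our lattice assumption fails, we first multiply $f$ and $g$ by $1+x_1+\cdots+x_n$.
\end{example}

\section{Cohomology near the Positive Toric Variety}\label{sec:coh}

Let $X$ be the normal projective toric variety of $P$, with torus $T=(\CC^*)^n$. We view $g$ as a section of its ample line bundle. Set $Y=X\setminus\{g=0\}$, and let $j:Y^\circ=Y\cap T\to Y$ be the inclusion. The map $p=(p_a):Y\to\CC^A$ is finite. Our main tool is the proper function
\[
\Psi=\sum_{a\in A}|p_a|\,:\,Y\to[1,\infty).
\]
For $z\in Y^\circ$, with $|z|=(|z_1|,\ldots,|z_n|)$, we have
\begin{equation}\label{eq:psi}
\Psi(z)=\frac{g(|z|)}{|g(z)|}\qquad\text{and}\qquad|p_a(z)|=\Psi(z)\,p_a(|z|).
\end{equation}
The compact set $K=\{\Psi=1\}$ meets $Y^\circ$ exactly in $\RR^n_{>0}$. Indeed, $\Psi(z)=1$ forces all $z^a$ to have the same argument, and the differences of $A$ generate $\ZZ^n$. For $r>1$, let $B_r=\{\sum_a|p_a|<r\}\subset\CC^A$ and $Y_r=p^{-1}(B_r)$. The $Y_r$ are Stein spaces and form a neighborhood basis of $K$. We write $\|\cdot\|_r$ for the supremum norm on $B_r$. The facts we use about Stein spaces are in \cite{GR}.

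Each toric boundary divisor $D$ has a primitive ray generator $v$. It gives the integral linear form $\xi(\nu,s)=\langle v,\nu\rangle-s\min_{a\in A}\langle v,a\rangle$, which defines a facet of $\cC$. For $w\in\ZZ^{n+1}$, the order of $m_w$ along $D$ is $\xi(w)$. Let $\cM$ be the coherent sheaf on $Y$ whose sections are the products $h\,m_\beta$, where $h$ is regular on $Y^\circ$ and ${\rm ord}_D(h)>-\xi(\beta)$ for all $D$. Its algebraic global sections form the space $V\otimes\CC$. From now on we use its analytification. The commuting operators $\theta_j$ act on $\cM$, and we study
\[
H_r=\Gamma(Y_r,\cM)\Big/\sum_{j=1}^n\theta_j\,\Gamma(Y_r,\cM).
\]

We need a description of $H_r$ by power series. The $\CC[p]$-module $V\otimes\CC$ is generated by $m_1,\ldots,m_b$, with finitely many generating syzygies. By Cartan's Theorem B, the same generators and syzygies present $\Gamma(Y_r,\cM)$ over $\cO(B_r)$. A vector $\phi\in\cO(B_r)^b$ stands for the section $\sum_i\phi_i(p)\,m_i$. Differentiation is given by
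\begin{equation}\label{eq:lift}
\theta_j\bigl(h(p)\,m_w\bigr)=\bigl(\hat\theta_jh+(\nu_j-s\mu_j)h\bigr)\,m_w,\qquad
\hat\theta_j=\sum_{a\in A}(a_j-\mu_j)\,p_a\frac{\partial}{\partial p_a}.
\end{equation}
We collect the syzygies and the operators \eqref{eq:lift} for $w=w_1,\ldots,w_b$ as the columns of one matrix $\Theta$. Its entries are differential operators of order at most one with polynomial coefficients, and none of them lowers degrees. Then
\begin{equation}\label{eq:coker}
H_r={\rm coker}\bigl(\Theta:\cO(B_r)^{b'}\to\cO(B_r)^b\bigr),
\end{equation}
where $b'$ is the number of columns.

Let $\cL$ be the rank one local system on $Y^\circ$ of sections of $\cM$ killed by all $\theta_j$, and let $j_!\cL$ be its extension by zero. The next lemma is a toric version of a standard fact about logarithmic de Rham complexes \cite{EV}.

\begin{lemma}\label{lem:res}
The Koszul complex of $\theta_1,\ldots,\theta_n$ on $\cM$ is a resolution of $j_!\cL$. Hence $H_r\cong H^n(Y_r,j_!\cL)$. This space is finite-dimensional, and the range of $\Theta$ is closed.
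\end{lemma}

\begin{proof}
On $Y^\circ$ the first claim is the Poincar\'e lemma. Let $y\in Y$ lie on a boundary divisor $D$, with $v$ and $\xi$ as above. Choose a vertex $a_0$ of $P$ whose affine chart contains $y$. Then $g/x^{a_0}$ is a unit at $y$. So the stalk $\cM_y$ is generated by monomials $x^\lambda$ with $\lambda=\nu-sa_0$ and $(\nu,s)\in M$. These satisfy $\langle v,\lambda\rangle=\xi(\nu,s)>0$.

In monomial coordinates on the chart, the subgroup $t\mapsto t^v$ acts diagonally with nonnegative weights, and it fixes $y$. Small polydiscs around $y$ are therefore stable for $|t|\le1$. The operator $\phi(z)\mapsto\int_0^1\phi(t^v\cdot z)\,dt/t$ sends $h\,x^\lambda$ to
\[
x^\lambda\int_0^1h(t^v\cdot z)\,t^{\langle v,\lambda\rangle-1}\,dt .
\]
It preserves $\cM_y$ and is a two-sided inverse of $\sum_jv_j\theta_j$. A Koszul complex is exact when a linear combination of its operators is invertible. This proves the first claim, and the second follows from Theorem B.

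The pair $(Y_r,Y_r\setminus Y^\circ)$ is semialgebraic, so its twisted cohomology is finite-dimensional. Finally, a continuous linear map of Fr\'echet spaces with finite-dimensional cokernel has closed range.
\end{proof}

The derivative of $\Psi$ along the torus action, in the direction $\zeta\in\CC^n$, is the continuous function $\sum_a|p_a|\,{\rm Re}\langle\zeta,a-\mu\rangle$ on $Y$. We call $y\in Y$ \emph{critical} if it is a critical point of $\Psi$ on its own torus orbit. This means that
\begin{equation}\label{eq:crit}
\sum_{a\in A}|p_a(y)|\,\bigl(a-\mu(y)\bigr)=0 .
\end{equation}
The likelihood equations of the toric model for data $u$ are $\sum_au_a(a-\mu)=0$. So $y$ is critical when it is a complex solution of the likelihood equations for the data $u_a=|p_a(y)|$. On $Y^\circ$ the condition reads $\mu(z)=\mu(|z|)$. On a boundary orbit the same holds for the truncation of $g$ to the corresponding face of $P$.

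On each orbit, $\Psi$ is smooth and semialgebraic. Hence there are finitely many \emph{critical values}. Let $\rho_0$ be the smallest one that exceeds $1$, with $\rho_0=\infty$ if there is none.

\begin{lemma}\label{lem:flow}
If $1<r<r'$ and $[r,r']$ contains no critical value, then the restriction map $H_{r'}\to H_r$ is an isomorphism.
\end{lemma}

\begin{proof}
At each point of the compact set $\Psi^{-1}[r,r']$, some direction $\zeta$ strictly decreases $\Psi$. The same $\zeta$ works for all nearby values of $p$. A partition of unity gives a smooth, compactly supported function $\zeta(p)$ along which the derivative of $\Psi$ is nonpositive on $Y$ and negative on $\Psi^{-1}[r,r']$.

Integrating $\zeta$ in the group $T$ defines a continuous flow on $Y$ that preserves every orbit. It maps each of $Y_r$ and $Y_{r'}$ into itself, and after a finite time it maps $Y_{r'}$ into $Y_r$. So the inclusion $Y_r\subset Y_{r'}$ is a homotopy equivalence, by homotopies that preserve $Y^\circ$ and its complement. It therefore induces an isomorphism on the cohomology of $j_!\cL$.
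\end{proof}

\begin{theorem}\label{thm:one}
For $1<r<\rho_0$, integration over $\RR^n_{>0}$ defines an isomorphism $I:H_r\to\CC$.
\end{theorem}

\begin{proof}
The functional $I$ is continuous on $\cO(B_r)^b$. It kills $\Theta h$ for polynomial $h$, and hence for all $h$. Thus it is a nonzero functional on $H_r$. By Lemmas \ref{lem:res} and \ref{lem:flow},
\[
H_r\cong\varinjlim_{r'\downarrow1}H^n(Y_{r'},j_!\cL)=H^n(K,j_!\cL)=H^n_c(\RR^n_{>0},\CC)=\CC .\qedhere
\]
\end{proof}

\section{The Rate of Convergence}\label{sec:rate}

We now pass from analytic identities to linear programs. As in \cite{TLH,STL}, the strategy is to approximate a regular solution of a divergence equation by polynomials. Throughout, $C$ denotes a positive constant that may change from line to line. It never depends on $d$ or $\ell$.

Write $\phi_{[k]}$ for the homogeneous part of degree $k$ of a power series $\phi$. For $d\ge|A|$, $\ell\in\cF_d$ and $\phi\in\cO(B_r)^b$, we set
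\[
\ell^\flat(\phi)=\sum_{k\le d-|A|}\ell(\phi_{[k]}).
\]
This agrees with $\ell$ on polynomial vectors of degree at most $d-|A|$.

\begin{lemma}\label{lem:trunc}
For $1<r<r'$ we have
\[
|\ell^\flat(\phi)|\le C\,\|\phi\|_{r'}\,\ell(E)\qquad\text{and}\qquad
|\ell^\flat(\Theta h)|\le C\,r^{-d}\,\|h\|_{r'}\,\ell(E).
\]
The constant depends only on $A,r,r'$, the format of $\Theta$, and bounds for the degrees and sizes of its coefficients.
\end{lemma}

\begin{proof}
Put $r''=(r+r')/2$, and let $\gamma\in\NN^A$ with $|\gamma|=k\geq 1$. We apply Cauchy's inequality on the polydisc with radii $r''\gamma_a/k$. The coefficient of $p^\gamma$ in $\phi_i$ is bounded in modulus by
\[
\|\phi\|_{r'}\,(r'')^{-k}\prod_a(k/\gamma_a)^{\gamma_a}\ \le\ \|\phi\|_{r'}\,(r'')^{-k}\,(k+1)^{|A|}\binom{k}{\gamma}.
\]
The last step holds because $\gamma$ is the most likely outcome of the multinomial distribution with parameters $\gamma/k$.

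For $k\le d-|A|$, the numbers $\binom k\gamma\ell(p^\gamma m_i)$ are nonnegative and sum to $\ell(m_i)$. This is the only place where positivity enters. We obtain
\begin{equation}\label{eq:hom}
|\ell(\phi_{[k]})|\le C\,r^{-k}\,\|\phi\|_{r'}\,\ell(E),
\end{equation}
which also holds for $k=0$. Summing over $k$ gives the first claim.

Suppose $\Theta$ raises degrees by at most $d_1$, where $d_1\ge1$. For $k\le d-|A|-d_1$, the contiguity relations give $\ell^\flat(\Theta h_{[k]})=0$. The same holds for $k>d-|A|$, since $\Theta$ does not lower degrees. For the remaining $d_1$ values of $k$, Cauchy's inequality gives $\|\Theta h_{[k]}\|_{r''}\le C\|h\|_{r'}$. All homogeneous parts of $\Theta h_{[k]}$ have degree at least $k$. So \eqref{eq:hom}, with $r''$ in place of $r'$, gives the second claim.
\end{proof}

\begin{proposition}\label{prop:rel}
Fix $1<r<\rho_0$. There is a constant $C$ such that, for all $w=(\nu,s)\in M$, all $d\ge s+|A|$ and all $\ell\in\cF_d$,
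\[
|\ell(w)-\lambda I(w)|\ \le\ C^{s+1}\,r^{-d}\,\lambda I(w),\qquad\text{where }\lambda=\ell(E)/I(E).
\]
\end{proposition}

\begin{proof}
Choose $r<r_1<r_2<\rho_0$. By Theorem \ref{thm:one}, $\Theta$ maps onto the kernel of $I$ in $\cO(B_{r_2})^b$. By the open mapping theorem, each $\phi$ in that kernel equals $\Theta h$ for some $h$ with $\|h\|_{r_1}\le C\|\phi\|_{r_2}$.

Write $w=w_i+\hat A\gamma$, so that $m_w=c^{-\gamma}p^\gamma m_i$. The function $m_w-(I(w)/I(E))E$ has integral zero. It is represented by a polynomial vector $\phi$ of degree at most $s$ with $\|\phi\|_{r_2}\le C^{s+1}$. Lemma \ref{lem:trunc} gives $|\ell(w)-\lambda I(w)|\le C^{s+1}r^{-d}\ell(E)$. Finally, integrating $m_w$ over the box $[1,2]^n$ shows that $I(w)\ge C^{-s-1}$.
\end{proof}

Letting $d\to\infty$ gives the following uniqueness statement. It is a counterpart of the characterization of conjugate priors by Diaconis and Ylvisaker \cite{DY}.

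\begin{corollary}
Every nonnegative solution of \eqref{eq:cont} on $M$ is a multiple of $I$.
\end{corollary}

We come to our main result. For $F,G,\kappa$ as in \eqref{eq:lp}, set
\begin{equation}\label{eq:rho}
\rho=\sup\{\,r>1:\ F-\kappa G=0\ \text{ in }H_r\,\}.
\end{equation}
Theorem \ref{thm:one} shows that $\rho\ge\rho_0>1$.

\begin{theorem}\label{thm:main}
Exactly one of the following holds for the linear programs \eqref{eq:lp}.
\begin{enumerate}
\item[\rm(i)] We have $\rho=\infty$, and $\kappa_d^-=\kappa=\kappa_d^+$ for all large $d$.
\item[\rm(ii)] We have $1<\rho<\infty$, and
\[
\lim_{d\to\infty}\bigl(\kappa_d^+-\kappa_d^-\bigr)^{1/d}=\frac1\rho .
\]
Moreover, $\rho=\sum_a|p_a(y)|$ for a solution $y\in Y$ of the likelihood equations \eqref{eq:crit}.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $F'=F-\kappa G$. We first bound the gap from above. Let $1<r<r'<\rho$. Then $F'=\Theta h$ with $h$ bounded on $B_{r'}$. Lemma \ref{lem:trunc} gives $|\ell(F')|\le Cr^{-d}\ell(E)$ for large $d$. By Proposition \ref{prop:rel}, $\ell(G)=\lambda\,(I(G)+o(1))$ uniformly on $\cF_d$. So $\ell(G)=1$ implies $\ell(E)\le C$ for large $d$. We conclude that $\delta_d\le Cr^{-d}$.

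Next suppose $\rho<\infty$ and let $r>\rho$. Then $F'\ne0$ in $H_r$. The range of $\Theta$ is closed, so some continuous functional $\Lambda$ on $\cO(B_r)^b$ kills that range and has $\Lambda(F')\ne0$. In particular, $\Lambda$ solves \eqref{eq:cont} on all of $M$. We compare it with $I$.

The functional $h\mapsto\Lambda(h\,m_i)$ kills every $h$ that vanishes on the closed subvariety $p(Y)\cap B_r$. Restriction to that subvariety is a surjection of Fr\'echet spaces, hence open. Therefore $|\Lambda(h\,m_i)|\le C\sup_{Y_r}|h(p)|$. With \eqref{eq:psi}, this yields
\begin{equation}\label{eq:up}
|\Lambda(p^\gamma m_i)|\ \le\ C\,r^{|\gamma|}\sup_{x\in\RR^n_{>0}}p(x)^\gamma .
\end{equation}

Fix $0<\varepsilon<1$. For each $q$ in the closure of $p(\RR^n_{>0})$, there is a point $x'\in\RR^n_{>0}$ with $p_a(x')>(1-\varepsilon)q_a$ for all $a$. These inequalities persist for $q$ in a neighborhood and $x'$ in a small box. By compactness, finitely many boxes suffice. Integrating over a suitable one gives
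\begin{equation}\label{eq:down}
I(p^\gamma m_i)\ \ge\ C^{-1}(1-\varepsilon)^{|\gamma|}\sup_{x\in\RR^n_{>0}}p(x)^\gamma .
\end{equation}
Put $R=r/(1-\varepsilon)$. Together, \eqref{eq:up} and \eqref{eq:down} show that $|\Lambda(m_w)|\le CR^{s}I(w)$ for all $w=(\nu,s)\in M$.

Replace $\Lambda$ on $V$ by its real or imaginary part, and subtract a multiple of $I$, so that $\Lambda(G)=0$ and $\Lambda(F)=\Lambda(F')\ne0$. The bound persists. For large $C$, both functionals
\[
\ell=\frac{I}{I(G)}\pm C^{-1}R^{-d}\Lambda
\]
lie in $\cF_d$ and satisfy $\ell(G)=1$. Hence $\delta_d\ge C^{-1}R^{-d}$. Since $R$ can be arbitrarily close to $\rho$, the limit in (ii) follows. If $\rho$ were not a critical value, Lemma \ref{lem:flow} would give $F'=0$ in some $H_r$ with $r>\rho$. This contradicts \eqref{eq:rho}, and (ii) is proved.

Finally, suppose $\rho=\infty$. Let $\ell$ be any real solution of \eqref{eq:cont} on $M$, of arbitrary signs, and let $J$ be as in \eqref{eq:gkz}. Consider the formal power series in variables $(t_a)_{a\in A}$ centered at $c$,
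\[
\sum_{\gamma\in\NN^A}J(w_i+\hat A\gamma)\,\frac{(c-t)^\gamma}{\gamma!}.
\]
Its derivatives at $c$ depend only on $\hat A\gamma$, so it satisfies the toric differential equations of $\hat A$. By \eqref{eq:gkz} it is also killed by $\sum_a\hat a\,t_a\partial_{t_a}+w_i$. Thus it solves an $\hat A$-hypergeometric system.

The last row of $\hat A$ consists of ones, so this system is regular holonomic \cite{Hotta}. Formal power series solutions of a regular holonomic system converge at every point \cite{KK}. Hence $|J(w_i+\hat A\gamma)|\le C^{|\gamma|+1}\gamma!$, and so $|\ell(p^\gamma m_i)|\le C^{|\gamma|+1}$, where $C$ now depends on $\ell$.

It follows that $\ell$ extends continuously to $\cO(B_r)^b$ for large $r$. It kills the range of $\Theta$, so $\ell(F')=0$. This holds for every linear functional on $V$ that kills $\sum_j\theta_jV$. Therefore $F'\in\sum_j\theta_jV_{d-1}$ for some $d$, and then $\delta_d=0$.
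\end{proof}

Which case occurs is governed by the ML degree $\chi$ of the toric model. This is the number of solutions of $\mu(z)=\bar\nu$ in $Y^\circ$ for generic $\bar\nu\in\CC^n$.

\begin{theorem}\label{thm:mld}
If $\chi\ge2$, then for every $\beta$ and $G$ there is an $F\in V$ for which case {\rm(ii)} holds. If $\chi=1$, then for almost all $\beta$ case {\rm(i)} holds for all $F$ and $G$.
\end{theorem}

\begin{proof}
For large $r$, semialgebraic triviality gives $H_r\cong H^n(Y,j_!\cL)$. Polynomials are dense and the range of $\Theta$ is closed, so $V\otimes\CC$ maps onto $H_r$. Hence case (i) holds for all $F$ if and only if this space has dimension one. It suffices to show that the dimension is at least $\chi$, with equality for almost all $\beta$.

Suppose $\xi(\beta)\notin\ZZ$ for every boundary divisor. The circle $\{t^v:|t|=1\}$ acts on the intersection of $Y^\circ$ with each polydisc in the proof of Lemma \ref{lem:res}. The local system $\cL$ has nontrivial monodromy along its orbits, so $\cL$ has no cohomology on these sets. Thus $j_!\cL=Rj_*\cL$ and $H^n(Y,j_!\cL)=H^n(Y^\circ,\cL)$. For generic exponents, this space has dimension equal to the signed Euler characteristic of $Y^\circ$ \cite{AFST}. That number is $\chi$ by \cite{Huh}.

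For all $\beta$, the cohomology of $j_!\cL$ is computed by one finite complex whose entries are Laurent polynomials in the numbers $e^{2\pi i\beta_k}$. The unitary torus is Zariski dense, and the dimension of each cohomology group is upper semicontinuous. This proves the claim.
\end{proof}

\begin{example}[One variable]
Let $g$ have only negative real roots $-t_1,\ldots,-t_k$, so that $\mu(z)=\sum_iz/(z+t_i)$. The imaginary part of $\mu(z)$ is a positive multiple of that of $z$. So all critical points are real. A negative one, $z=-t$, satisfies $\sum_it_i/(t_i^2-t^2)=0$.

Take $F=x/g$, and take $G=\theta\mu$ as in Example \ref{ex:hess}. If $dx/g$ has a nonzero period on a loop in $Y_r\cap Y^\circ$, then $F-\kappa G\ne0$ in $H_r$, because $G\,\Omega=d\mu$ has no periods.

For the two coins in the Introduction, \eqref{eq:introrate} is the only critical value above $1$, and $dx/g$ has nonzero residues. So the rate is $\rho=17+12\sqrt2$.

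For $g=(1+x)(1+3x)(5+x)$ we obtain the integral $(6\log3-\log5)/56$ of \cite[Example 3.3]{BSST}. The negative critical points solve $19t^4-118t^2+35=0$, and their values are $9.139\ldots$ and $17.49\ldots$. The first is attained at $t=2.428\ldots$, and it is the maximum of $\Psi$ on the circle $|x|=t$. The residues of $dx/g$ inside that circle sum to $-1/56$. Hence $\rho=9.139\ldots$, and asymptotically each level yields almost one decimal digit.
\end{example}

\section{Marginal Likelihood Integrals}\label{sec:ml}

We turn to the setting of \cite[Section 6]{BSST}, which includes mixture models, linear models and Wachspress models. In torus coordinates, a model is a list of probabilities $f_0/g_0,\ldots,f_m/g_m$ that sum to one. The prior is proportional to $(f_*/g_*)\,\Omega$. All these Laurent polynomials have positive coefficients, and the Newton polytope of $f_*$ lies in the interior of that of $g_*$. For data $u\in\NN^{m+1}$ with sample size $U=\sum_iu_i$, set
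\[
G=\frac{f_*}{g_*},\qquad F_u=G\cdot\prod_{i=0}^m\Bigl(\frac{f_i}{g_i}\Bigr)^{u_i},\qquad
\mathcal I_u=\frac{\int F_u\,\Omega}{\int G\,\Omega}.
\]
The number $\mathcal I_u$ is the marginal likelihood. We form the cones $\cF_d$ for $\beta=0$ and
\[
g=(1+x_1+\cdots+x_n)\,g_*\,g_0\cdots g_m .
\]
These cones depend only on the model and the prior. The data enter through the objective $F_u$.

\begin{theorem}\label{thm:ml}
There is a constant $C$ with the following property. For all data $u$, all $0<\varepsilon<1/2$ and all $d\ge C\,(U+\log(1/\varepsilon))$, every $\ell\in\cF_d$ with $\ell(G)=1$ satisfies
\[
|\ell(F_u)-\mathcal I_u|\le\varepsilon\,\mathcal I_u .
\]
\end{theorem}

\begin{proof}
Since $f_i/g_i\le1$ on $\RR^n_{>0}$, the Newton polytope of $f_i$ lies in that of $g_i$. So $f_i/g_i$ is a nonnegative combination of functions $x^\nu/g$ with $\nu\in P$. The same holds for $G$, with $\nu$ in the interior of $P$. Hence $F_u$ is a nonnegative combination of functions $m_w$ with $w\in M$ of height $U+1$.

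By Proposition \ref{prop:rel}, both $\ell(F_u)$ and $\ell(G)$ agree with $\lambda I(F_u)$ and $\lambda I(G)$ up to a relative error $C^{U+2}r^{-d}$. Now take the quotient.
\end{proof}

For rational coefficients, the linear programs therefore enclose $\mathcal I_u$ in time polynomial in $U$ and $\log(1/\varepsilon)$. This needs no assumption on the modes of the likelihood function, and the model may be singular. Integrals can also be computed to high precision from Picard--Fuchs equations \cite{LMS}. Here neither differential equations nor a sector decomposition have to be found.

The bounds come with exact certificates. When $\kappa_d^-$ is finite, linear programming duality writes $F-\kappa_d^-G$ as a divergence plus a nonnegative combination of the $m_w$. The integral of that remainder is exponentially small. If desired, it can be estimated by tropical sampling.

\begin{remark}[Feynman integrals]
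Suppose the Symanzik polynomials $\mathsf U,\mathsf F$ of a graph have positive coefficients. Up to Gamma factors, its convergent Lee--Pomeransky integrals \cite{LP} are the $I(w)$ for $g=\mathsf U+\mathsf F$, where $s$ is half the spacetime dimension. A monomial change of variables achieves our lattice assumption. Theorem \ref{thm:main} then computes ratios of integrals in one family, for any graph. When the integrand is rational, Example \ref{ex:hess} supplies the normalization too.

In particular, taking $g=\mathsf U\mathsf F$ in an affine chart gives exponentially convergent two-sided bounds for the kite integral $6\zeta(3)$. This is consistent with the obstruction in \cite{Keren}. There the unknowns are moments on the simplex for a fixed denominator. Ours include all powers of the denominator, so they are moments on the toric variety of $g$.
\end{remark}

\section{Large Samples}\label{sec:large}

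The level in Theorem \ref{thm:ml} grows with $U$. For posterior expectations in toric models, this growth can be removed. Fix $\beta\in\cC^\circ$ and the conjugate prior proportional to $m_\beta\Omega$. After observing $u\in\NN^A$, the posterior is proportional to $m_w\Omega$, where
\[
w=(\nu,s)=\beta+\hat Au .
\]
A polynomial $q\in\RR[p]$ has posterior mean $\mathbb E_u[q]=I(q\,m_w)/I(w)$.

Let $\cF_d(w)$ be the set of nonnegative functions $\ell$ on $\{w+\hat A\gamma:|\gamma|\le d\}$ with $\ell(w)=1$ that satisfy \eqref{eq:cont} whenever $|\gamma|\le d-1$. The number of variables does not depend on $u$. We write $\ell[q]=\ell(q\,m_w)$. The true posterior gives a point of $\cF_d(w)$.

These constraints have a statistical meaning. The number $\ell[p^\gamma]$ is the probability of one sequence of future observations with counts $\gamma$. The relations \eqref{eq:cont} say that these probabilities are consistent, and that the predictive mean is the weighted average of $\nu/s$ and the new observations. The next theorem is thus a finite and quantitative form of the characterization in \cite{DY}.

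\begin{theorem}\label{thm:unif}
Let $Q$ be a compact subset of the interior of $P$. If $X$ is smooth and $A=P\cap\ZZ^n$, we may instead take $Q=P$. For each polynomial $q$ there is a constant $C$ such that
\[
\bigl|\,\ell[q]-\mathbb E_u[q]\,\bigr|\ \le\ C\,e^{-d/C}
\]
for all data $u$ with $\nu/s\in Q$, all $d\ge\deg q$ and all $\ell\in\cF_d(w)$.
\end{theorem}

In this section, constants do not depend on $u$. We use two lemmas, one for levels that are small compared with $s$ and one for large levels. The first follows the method of optimal truncation in analytic stationary phase \cite{Sj}.

\begin{lemma}\label{lem:short}
In the setting of Theorem \ref{thm:unif}, we have $|\ell[q]-\mathbb E_u[q]|\le C\,(e^{-d/C}+e^{-s/C})$.
\end{lemma}

\begin{proof}
Since $|\ell[q]|\le C$, we may assume that $d$ and $s$ are large. Let $R_1,R_2,\ldots$ be finitely many generators of the ideal of $Z=p(Y)\subset\CC^A$. The moment map is a homeomorphism from $Z\cap\RR^A_{\ge0}$ onto $P$ \cite{Sottile}. Let $K_Q$ be the preimage of $Q$ under this homeomorphism.

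The map $\mu:Z\to\CC^n$ is locally biholomorphic at each point of $K_Q$. Over the interior of $P$, its Jacobian $(\theta_j\mu_k)$ is a positive definite covariance matrix. In the smooth case we have $Z\cong Y$, and we use a vertex chart in which $A\subset\NN^n$ contains $0$ and the unit vectors. At a nonnegative point with $x_j=0$, the differential $d\mu_j$ equals $(\partial_jg/g)\,dx_j$, and $\partial_jg>0$. So the Jacobian is block triangular, with a positive diagonal block and the covariance matrix of a face.

On $\CC^A\times Z$, with coordinates $(p,p')$, consider the ideal generated by the $R_l(p)$ and the $\mu_j(p)-\mu_j(p')$. At a point of $\overline{B}_1\times K_Q$ with $p\ne p'$ it is the unit ideal, because $Z\cap\overline B_1=Z\cap\RR^A_{\ge0}$. At a point with $p=p'$ it is the ideal of the diagonal. The set $\overline B_1\times K_Q$ is polynomially convex. By Theorem B, there are holomorphic functions $t_{aj},t'_{al}$ near it such that
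\begin{equation}\label{eq:div}
p_a-p'_a=\sum_j\bigl(\mu_j(p)-\mu_j(p')\bigr)\,t_{aj}+\sum_lR_l(p)\,t'_{al}.
\end{equation}
Choose $1<r_0<r_1<r_2$ so that these functions are holomorphic near $\overline B_{r_2}\times K_Q$.

Now let $p'\in K_Q$ be the point with $\mu(p')=\nu/s$. For $h$ holomorphic on $B_r$ with $r\le r_2$, put
\[
h_a(p)=\int_0^1(\partial_ah)\bigl(p'+\tau(p-p')\bigr)\,d\tau,\qquad
\Delta_jh=\sum_at_{aj}h_a,\qquad\Delta'_lh=\sum_at'_{al}h_a .
\]
Define $\mathcal Nh=\sum_j\hat\theta_j\Delta_jh$ and $\Theta_j=\mu_j-\nu_j/s-\hat\theta_j/s$. Since $h=h(p')+\sum_a(p_a-p_a')h_a$, equation \eqref{eq:div} gives
\begin{equation}\label{eq:step}
h=h(p')+\frac1s\,\mathcal Nh+\sum_j\Theta_j\Delta_jh+\sum_lR_l\,\Delta'_lh .
\end{equation}

Suppose $r_1\le r-\varepsilon<r\le r_2$ and $p\in B_{r-\varepsilon}$. The point $p'+\tau(p-p')$ has $\ell^1$-distance at least $\varepsilon+(1-\tau)(r_1-1)$ from the boundary of $B_r$. We apply Cauchy's inequality to the first and second derivatives of $h$ there and integrate over $\tau$. This bounds $h_a$ and its first derivatives on $B_{r-\varepsilon}$ by $C\|h\|_r/\varepsilon$. Hence
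\[
\|\mathcal Nh\|_{r-\varepsilon}\le C_0\,\|h\|_r/\varepsilon
\]
for a constant $C_0$.

Take $k=\lfloor s(r_2-r_1)/(eC_0)\rfloor$ and $\varepsilon=(r_2-r_1)/k$. The functions $q_i=s^{-i}\mathcal N^iq$ then satisfy $\|q_i\|_{r_1}\le e^{-i}\|q\|_{r_2}$ for $i\le k$. Summing \eqref{eq:step} over $h=q_0,\ldots,q_{k-1}$ gives
\[
q=\sum_{i<k}q_i(p')+q_k+\sum_j\Theta_j\phi_j+\sum_lR_l\,\phi'_l,\qquad\|\phi_j\|_{r_0},\ \|\phi'_l\|_{r_0}\le C .
\]
By \eqref{eq:lift}, the functional $\ell[\,\cdot\,]$ kills the values of $\Theta_j$ and $R_l$ on polynomials, as long as these values have degree less than $d$. The coefficients of $\Theta_j$ are bounded independently of $u$. So the proof of Lemma \ref{lem:trunc} applies with the single generator $m_w$, and it gives
\[
\Bigl|\,\ell[q]-\sum_{i<k}q_i(p')\Bigr|\le C\,(e^{-k}+e^{-d/C}).
\]
The true posterior satisfies the same estimate. Subtracting the two proves the lemma.
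\end{proof}

For large levels we extend $\ell$ to all of $M$, using integration by parts along facet normals as in \cite{NP}. This operation preserves positivity.

\begin{lemma}\label{lem:ext}
There is an integer $N\le Cs$ such that, for $d>N$, every $\ell\in\cF_d(w)$ agrees with some element of $\cF_{d-N}$ wherever both are defined.
\end{lemma}

\begin{proof}
The semigroup $S$ generates the group $\ZZ^{n+1}$, so some $w^*\in S$ satisfies $w^*+(\cC\cap\ZZ^{n+1})\subseteq S$. The set
\[
M_0=\{w'\in M:\ \xi(w')\ge\xi(w+w^*)\ \text{ for all facet forms }\xi\}
\]
is therefore contained in $w+S$. We lower these thresholds by $1$, one at a time. This gives a chain $M_0\subseteq M_1\subseteq\cdots\subseteq M_N=M$ with $N\le Cs$, and each $M_k$ is stable under adding elements of $S$.

We work with $J$ as in \eqref{eq:gkz}. Suppose $J\ge0$ is defined on $M_k$ up to height $h$ and satisfies \eqref{eq:gkz} up to height $h-1$. Let $\xi$ be the form whose threshold is lowered next. For $w'\in M_{k+1}\setminus M_k$ of height at most $h-1$, define
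\begin{equation}\label{eq:back}
J(w')=\frac1{\xi(w')}\sum_{a\,:\,\xi(\hat a)>0}c_a\,\xi(\hat a)\,J(w'+\hat a).
\end{equation}
Only points of $M_k$ occur on the right, and $J(w')\ge0$. The $\xi$-component of \eqref{eq:gkz} now holds on $M_{k+1}$ up to height $h-1$.

Let $\eta$ be any linear form, and let $w'$ be a new point of height at most $h-2$. We use the $\xi$-component at $w'+\hat a$, and then the $\eta$-component at the points $w'+\hat a'\in M_k$ with $\xi(\hat a')>0$:
\begin{align*}
\xi(w')\sum_ac_a\eta(\hat a)J(w'+\hat a)
&=\sum_{a,a'}c_ac_{a'}\eta(\hat a)\xi(\hat a')J(w'+\hat a+\hat a')-\sum_ac_a\eta(\hat a)\xi(\hat a)J(w'+\hat a)\\
&=\eta(w')\sum_{a'}c_{a'}\xi(\hat a')J(w'+\hat a')\ =\ \eta(w')\,\xi(w')\,J(w').
\end{align*}
Hence \eqref{eq:gkz} holds on $M_{k+1}$ up to height $h-2$.

Each step thus costs one level. Starting from $h=s+d$, we reach an element of $\cF_{d-N}$. The original function satisfies \eqref{eq:back} on $w+S$, so by induction the extension agrees with it.
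\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
Fix $1<r<\rho_0$, and note that $s$ is at least the height of $\beta$. Suppose $d\ge C_1s$ for a large constant $C_1$. We apply Proposition \ref{prop:rel} to the extension from Lemma \ref{lem:ext}. For $|\gamma|\le\deg q$, it shows that $\ell(w+\hat A\gamma)$ equals $\lambda I(w+\hat A\gamma)$ up to a relative error
\[
C^{s+\deg q+1}\,r^{-(d-N)}\le r^{-d/2}\le\tfrac12 .
\]
Dividing by the case $\gamma=0$ gives $|\ell[q]-\mathbb E_u[q]|\le Cr^{-d/2}$. If instead $d<C_1s$, the claim follows from Lemma \ref{lem:short}.
\end{proof}

In the situation of Theorem \ref{thm:unif}, a linear program with $O(\log^{n+1}(1/\varepsilon))$ variables thus encloses a posterior mean to within $\varepsilon$, however sharply the likelihood function is peaked.

Some limitations remain. Our constants depend on $g$, and the size of the programs grows exponentially with the dimension. Uniformity in the data is proved for toric models only; for mixtures we have the level in Theorem \ref{thm:ml}. For non-integer exponents, the programs give ratios and one integral must be supplied. We have not implemented the method. Its semidefinite strengthenings converge at least as fast, and it would be interesting to find their exact rates.

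\end{document}
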